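\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\mI}{\mathbf{i}}
\newcommand{\mO}{\mathbf{o}}
\newcommand{\tm}{\mathit{time}}
\newcommand{\st}{\mathit{start}}
\newcommand{\upd}{\mathit{upd}}
\newcommand{\miss}{\mathit{miss}}

\begin{document}
\title{The Expected Execution Time of Probabilistic Workflow Nets: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Expected Execution Time: A Simpler Proof}
\institute{}
\maketitle

\begin{abstract}
Meyer, Esparza and Offtermatt proved that the expected time of a Timed
Probabilistic Workflow Net does not depend on the scheduler, is computable in
single exponential time, and is \#P-hard to compute. We give short,
self-contained proofs of these results at full strength.

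For the upper bound, we sample all random choices in advance and fire
transitions in the order in which they \emph{finish}. Time is additive in this
order, and a single invariant yields a Markov chain with $2^{O(n)}$ states for
inputs of size $n$.

For the lower bound, we read the number of satisfying assignments of a formula
off the expected time of a net made of two layers of fair coins. No hardness
result for PERT networks or network reliability is needed.
\end{abstract}

\section{Introduction}

Workflow nets are Petri nets that describe how one case of a business process
is handled~\cite{Aalst}. Esparza, Hoffmann and Saha equipped them with
probabilities and costs, and computed the expected cost of free-choice nets in
polynomial time~\cite{EHS}. Time is harder to analyze than cost, because
concurrent tasks overlap. Botezatu, V\"olzer and Thiele showed that the expected
time is NP-hard to compute~\cite{BVT}.

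Meyer, Esparza and Offtermatt~\cite{MEO} introduced Timed Probabilistic Workflow
Nets (TPWNs) and proved the following result, which collects their Theorems 1,
3 and 4.

\medskip\noindent\textbf{Main Theorem.}
\emph{The expected time of a TPWN is the same under all schedulers, and is finite
exactly when the net is sound. If finite, it is rational. It can be computed in
single exponential time. Computing it, even up to a given additive error, is
\#P-hard already for sound, acyclic, free-choice nets with unit weights,
durations in $\{0,1\}$, and conflict sets of size at most two.}
\medskip

The proof in~\cite{MEO}, of which we know no later simplification, has three
parts. Independence of the scheduler rests on a correspondence between
Mazurkiewicz-equivalent runs imported from~\cite{EHS}. The algorithm always
schedules the conflict set that \emph{starts} first. To justify it, one shows
that conflicting transitions start simultaneously, then that starting times are
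monotone, and finally six statements about truncated timestamps by a joint
induction. Hardness is obtained in two reductions from Hagstrom's theorem on
PERT networks~\cite{Hagstrom}, which relies in turn on the reliability results
of Provan and Ball~\cite{PB}.

Our proof always fires the transition that \emph{finishes} first. The tokens
just produced then carry the latest timestamp in the net, so whatever they
enable starts at the present moment. Timestamps can therefore be forgotten, and
one countdown per running transition suffices. No scheduler can follow this
order in general, since a scheduler must pick a conflict set before it learns
which transition will fire. We remove this obstacle by sampling all choices
beforehand. A short exchange argument shows that the execution time is a function
of the samples alone, which legitimizes our order and proves independence of
the scheduler at the same time. Hardness follows from one counting identity,
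directly from \#SAT.

The tools are classical. Choices sampled in advance are the routings of routed
Petri nets (see Gaujal, Haar and Mairesse~\cite{GHM}) and the stacks of Diaconis
and Fulton~\cite{DF}. The exchange argument is the usual one for persistent
commuting moves~\cite{Keller,GHM}. Markov chains on markings and remaining firing
times go back to Zuberek~\cite{Zuberek} and to Holliday and Vernon~\cite{HV}.
Bipartite networks are a familiar source of hardness for reliability and PERT
problems~\cite{PB,Hagstrom,Ando}, and recovering counts from the digits of one
large number is a standard device~\cite{Valiant}. Our contribution is to combine
these tools so that the technical lemmas of~\cite{MEO} are no longer needed.

Sections~\ref{sec:tpwn}, \ref{sec:comp} and~\ref{sec:lower} prove the three
parts of the Main Theorem. The Appendix, which they do not use, recovers the
remaining theorem of~\cite{MEO}, on the memory of the earliest-first scheduler.

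\section{Preliminaries}\label{sec:prelim}

We work with the definitions of~\cite{MEO}.

\smallskip\noindent\textbf{Workflow nets.}
A \emph{workflow net} $(P,T,F,i,o)$ is a finite Petri net with places $P$,
transitions $T$ and arcs $F$, in which no arc enters the place $i$, no arc leaves
the place $o$, and adding the edge $(o,i)$ makes the graph strongly connected.
The preset $\pre{t}$ and postset $\post{t}$ of a transition are therefore
nonempty. The initial and final markings are $\mI=\{i\}$ and $\mO=\{o\}$; the
latter enables nothing. Firing sequences start at $\mI$, and those ending at
$\mO$ are \emph{runs}. The net is \emph{sound} if every finite firing sequence
extends to a run. It is \emph{1-safe} if no reachable marking has more than one
token on a place. We consider only 1-safe nets and treat markings as sets.

\smallskip\noindent\textbf{Conflict and confusion-freeness.}
Two transitions enabled at $M$ are \emph{in conflict} if their presets meet, and
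\emph{concurrent} otherwise. For $t$ enabled at $M$, the \emph{conflict set}
$C(t,M)$ consists of the transitions in conflict with $t$ at $M$, including $t$.
We write $\CS(M)$ for the family of these sets. The net is \emph{confusion-free}
if
\[
 C(u,M)=C(u,M\setminus\pre{t})=C(u,(M\setminus\pre{t})\cup\post{t})
\]
whenever $t$ and $u$ are concurrent at a reachable marking $M$. It is
\emph{free-choice} if the postsets of any two places are equal or disjoint.

Given a firing $M\xrightarrow{t}M'$, we call a conflict set of $M'$ \emph{old}
if it belongs to $\CS(M)\setminus\{C(t,M)\}$, and \emph{new} otherwise. The next
lemma is our only use of confusion-freeness. Part (a) is well known~\cite{EHS}.

\begin{lemma}\label{lem:local}
Let $M$ be a reachable marking of a 1-safe confusion-free workflow net, and let
$M\xrightarrow{t}M'$.
\begin{itemize}
\item[(a)] $\CS(M)$ partitions the transitions enabled at $M$.
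\item[(b)] Every $D\in\CS(M)\setminus\{C(t,M)\}$ belongs to $\CS(M')$, and each
$u\in D$ satisfies $(\pre{t}\cup\post{t})\cap(\pre{u}\cup\post{u})=\emptyset$.
\item[(c)] Every transition of a new conflict set has an input place in
$\post{t}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Conflict at $M$ is reflexive and symmetric. If $v$ were in conflict with
two concurrent transitions $u,u'$, it would belong to $C(u,M)$ but not to
$C(u,M\setminus\pre{u'})$. So conflict is also transitive.

(b) Each $u\in D$ is concurrent with $t$, so $D=C(u,M)=C(u,M')$ and
$\pre{t}\cap\pre{u}=\emptyset$. Any other place shared by $t$ and $u$ would hold
two tokens after firing $t$, $u$ or $tu$.

(c) If $M'$ enables $u$ and $\pre{u}\cap\post{t}=\emptyset$, then
$\pre{u}\subseteq M\setminus\pre{t}$. So $u$ is concurrent with $t$ at $M$, and
$C(u,M')=C(u,M)$ is old. \qed
\end{proof}

\noindent\textbf{Standard facts.}
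We use three textbook results.
\begin{itemize}
\item In a finite Markov chain with rewards whose target state is reachable from
every state, the expected rewards collected until the target is reached are
finite, and they are the unique solution of the first-step
equations~\cite[Section~10.5]{BK}.
\item Rational linear systems can be solved in time polynomial in their bit
size~\cite{Edmonds}.
\item \#SAT, the problem of counting the satisfying assignments of a CNF formula,
is \#P-hard~\cite{Valiant}.
\end{itemize}

\section{Timed Probabilistic Workflow Nets}\label{sec:tpwn}

\begin{definition}[\cite{MEO}]
A \emph{TPWN} $\W$ is a 1-safe confusion-free workflow net together with weights
$w\colon T\to\mathbb{Q}_{>0}$ and durations $\tau\colon T\to\mathbb{N}$.
\end{definition}

Durations may be zero, and all numbers are given in binary. For nonempty
$C\subseteq T$, let $\pi_C$ be the distribution on $C$ with
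$\pi_C(t)=w(t)/\sum_{u\in C}w(u)$.

\smallskip\noindent\textbf{Timed sequences.}
A \emph{timestamp vector} $x$ assigns a natural number to each marked place and
$\bot$ to the others, where $\bot$ is smaller than every number. For an enabled
transition $t$ put
\[
 \st(x,t)=\max_{p\in\pre{t}}x_p .
\]
The vector $\upd(x,t)$ equals $\st(x,t)+\tau(t)$ on $\post{t}$, equals $\bot$ on
$\pre{t}\setminus\post{t}$, and agrees with $x$ elsewhere. Let $\mu(\epsilon)$
stamp the initial token with $0$, and let $\mu(\sigma t)=\upd(\mu(\sigma),t)$.
The time of a firing sequence is $\tm(\sigma)=\max_{p\in P}\mu(\sigma)_p$.

\smallskip\noindent\textbf{Schedulers.}
After each firing sequence $\sigma$ that can be extended, a \emph{scheduler} $S$
names a conflict set $S(\sigma)$ of the current marking, and a transition drawn
from $\pi_{S(\sigma)}$ fires. This generates a random maximal firing sequence.
Its \emph{execution time} is $\tm(\sigma)$ if it is a run $\sigma$, and $\infty$
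otherwise. The expected execution time is denoted $ET^S_\W$. This is the Markov
decision process semantics of~\cite{MEO}, with the selection and the firing of
a transition merged into one step.

\smallskip\noindent\textbf{Stacks.}
Give each nonempty $C\subseteq T$ an infinite stack $\omega_C$ of elements of
$C$. (The stacks serve only in proofs; the algorithm does not store them.) A
\emph{configuration} consists of a timestamp vector and the contents of all
stacks, and the initial one is $(\mu(\epsilon),\omega)$. The \emph{move} $C$ is
available when $C$ is a conflict set of the current marking. It pops the top
transition from the stack of $C$ and fires it. An \emph{$\omega$-execution} is
the firing sequence produced by a maximal sequence of moves from the initial
configuration.

\begin{lemma}\label{lem:order}
For every $\omega$, all $\omega$-executions have the same execution time
$\Theta(\omega)\in\mathbb{N}\cup\{\infty\}$.
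\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(b), an available move stays available until it is made.
Moreover, two distinct available moves commute, because they use different
stacks and read and write disjoint sets of places.

Suppose that $k$ moves lead from a reachable configuration $c$ to a
configuration $e$ with no available move. We show by induction on $k$ that every
maximal sequence of moves from $c$ is finite and ends in $e$. This is clear for
$k=0$. For $k>0$, let $C$ be the first move of such a sequence. Since $C$ is
available at $c$ but not at $e$, it occurs among the $k$ given moves. Commute
its first occurrence to the front. This shows that $e$ can be reached in $k-1$
moves after making $C$ at $c$, and the induction hypothesis applies.

Hence, if one $\omega$-execution is a run, then all are runs with the same final
timestamp vector. Otherwise all have execution time $\infty$. \qed
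\end{proof}

From now on all stack entries are independent random variables, and those of
$\omega_C$ have distribution $\pi_C$. Consider a procedure that inspects entries
one by one, never the same entry twice, choosing each from what it has seen so
far. Its history is an event that fixes the values of finitely many entries, not
including the next one. Therefore:
\begin{quote}
$(*)$\quad Given the history, the next inspected entry has distribution $\pi_C$,
where $\omega_C$ is the stack containing it.
\end{quote}

\begin{theorem}\label{thm:indep}
Let $\W$ be a TPWN and put $ET_\W=\mathbb{E}[\Theta]$.
\begin{itemize}
\item[(1)] $ET^S_\W=ET_\W$ for every scheduler $S$.
\item[(2)] $ET_\W<\infty$ exactly when $\W$ is sound.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Let $S$ choose the moves. By $(*)$, the resulting firing sequence has the
distribution defined by $S$. By Lemma~\ref{lem:order}, its execution time is
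$\Theta$.

(2) Choose each move uniformly among the available ones, with randomness
independent of $\omega$. The execution time is again $\Theta$. By $(*)$, the
markings form a finite Markov chain whose possible steps are exactly the firings
of the net, with markings that enable nothing made absorbing. If $\W$ is unsound,
then with positive probability the chain enters a marking from which $\mO$ is
unreachable, and in that case $\Theta=\infty$. If $\W$ is sound, the number $L$
of steps to reach $\mO$ has finite expectation, and
$\Theta\le L\cdot\max_t\tau(t)$. \qed
\end{proof}

\section{Computation of the expected time}\label{sec:comp}

Lemma~\ref{lem:order} holds for each $\omega$ separately, so we may look at the
tops of the stacks before choosing a move. We use this freedom to make time
additive.

\subsection{Earliest-Finish Execution}

A \emph{state} is a pair $(M,\rho)$, where $M$ is a marking and $\rho$ assigns a
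\emph{timer} $\rho(u)\in\{0,\dots,\tau(u)\}$ to some transitions $u$, called
\emph{pending}. Start from $(\mI,\emptyset)$, and repeat the following
\emph{round} while $M$ enables a transition.
\begin{enumerate}
\item For each $C\in\CS(M)$ without a pending transition, inspect the top $u$ of
the stack of $C$, and make $u$ pending with $\rho(u)=\tau(u)$.
\item Let $t$ be the pending transition with the smallest timer $d=\rho(t)$,
with ties broken by a fixed order on $T$. Make the move $C(t,M)$, which fires $t$.
Delete the timer of $t$ and subtract $d$ from the other timers. The
\emph{reward} of the round is $d$.
\end{enumerate}
By Lemma~\ref{lem:local}(a,b) and induction, the pending transitions after
Step~1 are exactly the tops of the stacks of the current conflict sets, and after
Step~2 they are exactly those of the old conflict sets. So the rounds produce an
$\omega$-execution, and from the second round on, Step~1 handles precisely the
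new conflict sets.

\begin{lemma}\label{lem:clock}
Let $\sigma$ be the sequence fired in the first $k$ rounds, and let $\theta$ be
the sum of their rewards. Then $\tm(\sigma)=\theta$, and after Step~1 of the next
round, if there is one, every pending $u$ satisfies
\begin{equation}\label{eq:inv}
 \theta+\rho(u)=\st(\mu(\sigma),u)+\tau(u).
\end{equation}
\end{lemma}
\begin{proof}
For $k=0$ the only token has stamp $0$, and $\rho(u)=\tau(u)$. Assume the claim
for $k$, and let the next round fire $t$ with reward $d$. By~\eqref{eq:inv}, the
nonempty set $\post{t}$ is stamped with $\theta+d$. All other stamps are at most
$\theta$, so $\tm(\sigma t)=\theta+d$.

If $u$ stays pending, neither side of~\eqref{eq:inv} changes: $\theta$ gains what
$\rho(u)$ loses, and $t$ does not touch $\pre{u}$ by Lemma~\ref{lem:local}(b). If
$u$ becomes pending in the following Step~1, it has an input place in $\post{t}$
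by Lemma~\ref{lem:local}(c). That place carries the largest stamp, so
$\st(\mu(\sigma t),u)=\theta+d$, while $\rho(u)=\tau(u)$. \qed
\end{proof}

\begin{example}
In the running example of~\cite{MEO}, transition $t_1$ (duration 1) opens two
branches, and $t_5$ (duration 3) joins them. One branch consists of $t_4$
(duration 5). The other repeats $t_2$ (duration 4) until its competitor $t_3$
(duration 2) is drawn. Suppose that the stack of $\{t_2,t_3\}$ begins with
$t_2,t_3$. The timers after Step~1 of the five rounds are
\[
 (t_1{:}\,1),\quad (t_2{:}\,4,\ t_4{:}\,5),\quad (t_3{:}\,2,\ t_4{:}\,1),\quad
 (t_3{:}\,1),\quad (t_5{:}\,3).
\]
The rounds fire $t_1t_2t_4t_3t_5$, and the time is $1+4+1+1+3=10$.
\end{example}

\subsection{Computation in the probabilistic case}

An inspected entry stays pending until it is popped, so no entry is inspected
twice. By $(*)$, at a state $s=(M,\rho)$ and whatever the history, Step~1 selects
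a set $U$, containing one transition from each conflict set without a pending
one, with probability
\[
 p(s,U)=\prod_{u\in U}\pi_{C(u,M)}(u).
\]
The pair $(s,U)$ determines the reward $d(s,U)$ and the next state $s_U$. Thus
the states between rounds form a finite Markov chain with rewards. For a sound
net, its first-step equations, over the states reachable from $(\mI,\emptyset)$,
are
\begin{equation}\label{eq:lin}
 X_{(\mO,\emptyset)}=0,\qquad
 X_s=\sum_U p(s,U)\,\bigl(d(s,U)+X_{s_U}\bigr)
 \quad\text{for } s\ne(\mO,\emptyset).
\end{equation}

\begin{theorem}\label{thm:alg}
For a TPWN $\W$ of bit size $n$, the value $ET_\W$ lies in
$\mathbb{Q}\cup\{\infty\}$ and can be computed in time $2^{O(n)}$.
\end{theorem}
\begin{proof}
Decide soundness on the graph of the at most $2^{|P|}$ reachable markings. If
$\W$ is unsound, then $ET_\W=\infty$ by Theorem~\ref{thm:indep}.

If $\W$ is sound, then $\Theta$ is finite almost surely. By
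Lemma~\ref{lem:order}, the chain reaches $(\mO,\emptyset)$ almost surely, so this
state is reachable from every reachable state. By Lemmas~\ref{lem:order}
and~\ref{lem:clock}, the total reward is $\Theta$. Hence~\eqref{eq:lin} has a
unique solution, and $ET_\W=X_{(\mI,\emptyset)}$. This number is rational because
the coefficients are.

If $\tau(t)$ is written with $b_t$ bits, the number of states is at most
\[
 2^{|P|}\prod_{t\in T}(\tau(t)+2)\ \le\ 2^{|P|}\prod_{t\in T}2^{b_t+1}\ =\ 2^{O(n)}.
\]
Each state admits at most $2^{|T|}$ sets $U$. So~\eqref{eq:lin} can be
constructed and solved in time $2^{O(n)}$. \qed
\end{proof}

For comparison, the bound on the number of states given in~\cite{MEO} is
$2^{n^2+n}$.

\section{Lower bounds for the expected time}\label{sec:lower}

\noindent\textbf{Two layers of coins.}
Let $A_1,\dots,A_m$ be a nonempty list of nonempty finite sets, with repetitions
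allowed, and let $V$ be their union. We build a net with one task for each
$v\in V$ and one for each index $j$. Every task takes time $0$ or $1$ according
to a fair coin, and task $j$ waits for the tasks in $A_j$. Formally, $\W_A$ has
the following transitions, all of weight $1$, for $v\in V$, $1\le j\le m$ and
$b\in\{0,1\}$. Its places are those named in the table.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lllc}
\toprule
Transition & Preset & Postset & Duration\\
\midrule
\textit{fork} & $i$ & all $a_v$ & $0$\\
$t_{v,b}$ & $a_v$ & $q_{v,j}$ for all $j$ with $v\in A_j$ & $b$\\
$u_{j,b}$ & $q_{v,j}$ for all $v\in A_j$ & $c_j$ & $b$\\
\textit{join} & all $c_j$ & $o$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
This is an acyclic workflow net. Distinct transitions share an input place only
if they are the two versions of one task, and then their presets are equal. So
the net is free-choice, and $|\post{(\pre{t})}|\le2$ for all $t$. It is
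confusion-free, since the conflict set of an enabled transition does not depend
on the marking. Reading the table from top to bottom, we see that every maximal
firing sequence fires \textit{fork}, one version of each task, and \textit{join},
marks each place once, and ends at $\mO$. So the net is 1-safe and sound.

For $X\subseteq V$, let $\miss(X)$ be the number of indices $j$ with
$A_j\cap X=\emptyset$.

\begin{lemma}\label{lem:count}
Let $N=|V|+m$ and $Z=\sum_{X\subseteq V}2^{\miss(X)}$. Then
$ET_{\W_A}=2-(1+Z)/2^N$.
\end{lemma}
\begin{proof}
The task durations $x_v$ and $y_j$ are $N$ independent fair bits, and
\[
 \Theta=\max_j\Bigl(y_j+\max_{v\in A_j}x_v\Bigr)\in\{0,1,2\}.
\]
Hence $\mathbb{E}[\Theta]=2-\Pr(\Theta=0)-\Pr(\Theta\le1)$. Only the all-zero
outcome gives $\Theta=0$. For fixed $X=\{v\mid x_v=1\}$, we have $\Theta\le1$
exactly when $y_j=0$ for every $A_j$ that meets $X$, which leaves $\miss(X)$ bits
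free. So exactly $Z$ outcomes give $\Theta\le1$. \qed
\end{proof}

\noindent\textbf{Reduction from \#SAT.}
It remains to choose the list so that one digit of $Z$ counts satisfying
assignments.

\begin{theorem}\label{thm:hard}
The problem below is \#P-hard, and hence so is the exact computation of $ET_\W$
for the same nets.
\begin{quote}
\textbf{Given}: A rational $\varepsilon>0$, and a sound, acyclic, free-choice
TPWN $\W$ with $w(t)=1$, $\tau(t)\in\{0,1\}$ and $|\post{(\pre{t})}|\le2$ for
every $t\in T$.\\
\textbf{Compute}: A rational $r$ with $|r-ET_\W|<\varepsilon$.
\end{quote}
\end{theorem}
\begin{proof}
Let $\varphi$ be a CNF formula with $k\ge1$ variables and no empty clause, and
let $V$ be the set of all $2k$ literals. The \emph{constraints} are the clauses
of $\varphi$, viewed as subsets of $V$, and the $k$ pairs $\{z,\neg z\}$. Put
$K=2k+1$. Let the list $A$ consist of $K$ copies of each singleton of $V$,
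followed by $K(k+1)$ copies of each constraint. The net $\W_A$ can be built in
polynomial time.

If $X\subseteq V$ is disjoint from exactly $h(X)$ constraints, then
\[
 \miss(X)=K\cdot e(X),\qquad\text{where } e(X)=|V\setminus X|+(k+1)\,h(X).
\]
We have $e(X)=k$ exactly when $h(X)=0$ and $|X|=k$. This says that $X$ contains
one literal of each variable and meets every clause, that is, $X$ is a satisfying
assignment. The sum $Z=\sum_X(2^K)^{e(X)}$ has $2^{2k}<2^K$ terms, so it produces
no carries in base $2^K$. Its digit at $(2^K)^k$ is therefore the number of
satisfying assignments of $\varphi$.

Take $\varepsilon=2^{-N-1}$, which has polynomially many bits. By
Lemma~\ref{lem:count}, for any valid answer $r$, the integer nearest to
$2^N(2-r)-1$ is $Z$. So one query solves \#SAT. \qed
\end{proof}

Theorems~\ref{thm:indep}, \ref{thm:alg} and~\ref{thm:hard} together prove the
Main Theorem.

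\section{Conclusion}

Once the random choices of a TPWN are fixed, its execution time does not depend
on the order of the moves. Firing transitions as they finish turns this time
into a sum of rewards, and gives the exponential algorithm from a single
invariant. We have not compared the resulting chain experimentally with that
of~\cite{MEO}.

On the hardness side, two layers of fair coins already encode \#SAT. In
particular, the problem stays \#P-hard when every run takes at most two time
units.

\appendix
\section{Appendix: The earliest-first scheduler}

The Main Theorem does not need the finite-memory theorem
\cite[Theorem~2]{MEO}. Since that theorem underlies an existing implementation,
we show that it too follows from Lemma~\ref{lem:local} and the order of
finishing times. The functions below are those of~\cite{MEO}.

For a conflict set $C$ put $\st(x,C)=\max_{u\in C}\st(x,u)$. Let $g(x)$ be the
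conflict set of the marking of $x$ that minimizes this value, with ties broken
by a fixed order, and let $r(x)$ be the minimum. The \emph{earliest-first
scheduler} is $\gamma(\sigma)=g(\mu(\sigma))$. Let $x\ominus a$ replace each entry
$x_p\neq\bot$ by $\max(x_p-a,0)$, and define
\begin{align*}
 s(\epsilon)&=0, & s(\sigma t)&=\st(\mu(\sigma),t),\\
 \nu(\sigma)&=\mu(\sigma)\ominus s(\sigma), & f(x,t)&=\upd(x,t)\ominus\st(x,t).
\end{align*}

\begin{theorem}
Let $\sigma=t_1\dots t_k$ be a firing sequence that follows $\gamma$. Then all
entries of $\nu(\sigma)$ are at most $H=\max_t\tau(t)$, and
\begin{itemize}
\item[(i)] $\gamma(\sigma)=g(\nu(\sigma))$ if $\sigma$ can be extended;
\item[(ii)] $\nu(\sigma t)=f(\nu(\sigma),t)$ for every $t$ enabled after $\sigma$;
\item[(iii)] $\tm(\sigma)=\max_p\nu(\sigma)_p+\sum_{j=0}^{k-1}r(\nu(t_1\dots t_j))$.
\end{itemize}
\end{theorem}
\begin{proof}
We first show that after any firing sequence, the members of a conflict set have
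equal starting times. Call the stamp written by a firing its finishing time.
Suppose that $u$ directly follows $t$ and finishes strictly earlier. Then $u$ has
no input place in $\post{t}$. By Lemma~\ref{lem:local}(c,b), we can swap the two
without changing their finishing times or the resulting vector. So we may assume
that the sequence is sorted by finishing time, and then each firing writes the
largest stamp present. By Lemma~\ref{lem:local}(c), all members of a new conflict
set start at this stamp, and by Lemma~\ref{lem:local}(b), the members of an old
one keep their starting times. Initially all starting times are $0$, so the
claim follows by induction.

Now let $\sigma$ follow $\gamma$. Every transition $t$ enabled after $\sigma$ has
$\st(\mu(\sigma),t)\ge s(\sigma)$. This is trivial for $k=0$. Otherwise, either
$t$ lies in an old conflict set, over which $\gamma$ preferred that of $t_k$, or
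$t$ has an input place stamped $s(\sigma)+\tau(t_k)$. Consequently,
\begin{equation}\label{eq:shift}
 \st(\nu(\sigma),t)=\st(\mu(\sigma),t)-s(\sigma)=s(\sigma t)-s(\sigma).
\end{equation}
This gives (i). It also gives
$\upd(\nu(\sigma),t)=\mu(\sigma t)\ominus s(\sigma)$, and (ii) follows from
$(y\ominus a)\ominus b=y\ominus(a+b)$ for $a,b\ge0$. For $t\in\gamma(\sigma)$,
the left side of~\eqref{eq:shift} is $r(\nu(\sigma))$. Applying this to the
prefixes of $\sigma$, we see that the sum in (iii) telescopes to $s(\sigma)$.
Since $\tm(\sigma)\ge s(\sigma)$, we also have
$\max_p\nu(\sigma)_p=\tm(\sigma)-s(\sigma)$, which proves (iii). Finally,
$f(x,t)$ equals $\tau(t)$ on $\post{t}$ and increases no other entry, so the
bound $H$ follows from (ii) by induction. \qed
\end{proof}

\end{document}
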